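\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Uniqueness threshold for the Katok map]{The sharp uniqueness threshold and the phase diagram of equilibrium states for the Katok map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which potentials have a unique equilibrium state for the Katok map, with no pressure gap hypothesis and no smallness assumption on the slow-down exponent $\alpha$. All $\gamma$-H\"older potentials have a unique equilibrium state if and only if $\gamma>2\alpha/(1-\alpha)$, and all smooth potentials do if and only if $\alpha<1/2$. For $\gamma>2\alpha/(1+\alpha)$ we characterize uniqueness by one critical value and one series attached to the neutral fixed point. We show that no such local criterion exists for $\gamma\le 2\alpha/(1+\alpha)$. Below the threshold, two ergodic equilibrium states coexist on an open, dense and real-analytic part of the phase boundary.
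\end{abstract}

\maketitle

\section{Introduction}

The Katok map $f$ is the non-uniformly hyperbolic diffeomorphism of $\T$ obtained in \cite{Kat79} by slowing down a hyperbolic automorphism until the origin becomes a neutral fixed point. It is topologically conjugate to the automorphism, so every continuous potential has an equilibrium state. The conjugacy is not H\"older, and the classical uniqueness theorem \cite{Bow75} does not apply to H\"older potentials.

Pesin, Senti and Zhang \cite{PSZ19} treated geometric potentials by inducing; see also \cite{SZ19}. Wang \cite[Theorem 1.1]{Wan21} proved that a H\"older potential $\varphi$ has a unique equilibrium state when the parameters of the map are small and the \emph{pressure gap} $P(\varphi)>\varphi(0)$ holds. For general surface diffeomorphisms, Buzzi, Crovisier and Sarig \cite[Corollary 3.3]{BCS22} showed that a homoclinic class carries at most one ergodic hyperbolic equilibrium state. Exponential mixing is proved in \cite{BCS25,LY26} under strong positive recurrence or a bound on the oscillation of $\varphi$. These results leave open when the gap holds, and when a hyperbolic equilibrium state exists in its absence. We answer both questions.

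We first fix notation. The map depends on a slow-down exponent $\alpha\in(0,1)$ and a size parameter $r_0$ (see \S3). Throughout, $\alpha$ is arbitrary and $r_0$ is any value for which the construction makes sense. Put
\[
\kappa=\frac{2\alpha}{1-\alpha},\qquad \gamma_*=\frac{\kappa}{1+\kappa}=\frac{2\alpha}{1+\alpha}.
\]
For $0<\gamma\le1$, $\HH^\gamma$ is the Banach space of $\gamma$-H\"older functions on $\T$, with seminorm $|\cdot|_\gamma$. For $1<\gamma\le2$, it is the space of $C^1$ functions with $(\gamma-1)$-H\"older derivative. A H\"older potential has at most two ergodic equilibrium states, the Dirac measure $\delta_0$ and a fully supported one (Proposition \ref{p:renewal}).

\begin{theorem}\label{t:threshold}
For $0<\gamma\le2$ the following are equivalent.
\begin{enumerate}
\item $\gamma>\kappa$.
\item Every $\varphi\in\HH^\gamma$ satisfies $P(\varphi)>\varphi(0)$.
\item Every $\varphi\in\HH^\gamma$ has a unique equilibrium state.
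\end{enumerate}
If $\alpha\ge1/2$, some trigonometric polynomial has two ergodic equilibrium states. In particular, uniqueness holds for all Lipschitz potentials if and only if $\alpha<1/3$, and for all smooth potentials if and only if $\alpha<1/2$.
\end{theorem}

We can also decide uniqueness for an individual potential. Let $U$ be a small open disc centered at the origin, as in \S3.3. Fix a smooth function $b\ge0$ that vanishes near the origin and is positive on $\T\setminus U$. Define
\begin{align*}
\Theta(\varphi)&=\sup_{\mu\ne\delta_0}\frac{h_\mu(f)+\int\varphi\,d\mu-\varphi(0)}{\int b\,d\mu}\in(-\infty,+\infty],\\
a_n(\varphi)&=\sup\{S_n\varphi(x)-n\varphi(0):\ x,\dots,f^nx\in U,\ \ f^{-1}x,f^{n+1}x\notin U\},
\end{align*}
where $\mu$ runs over invariant probability measures and $S_n$ is the Birkhoff sum. The gap holds exactly when $\Theta(\varphi)>0$, and $\Theta(\varphi+\tau b)=\Theta(\varphi)+\tau$. Up to a bounded error, $a_n(\varphi)$ depends only on the germ of $\varphi$ at the origin.

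\begin{theorem}\label{t:criterion}
Let $\varphi\in\HH^\gamma$ with $\gamma>\gamma_*$; for instance, let $\varphi$ be Lipschitz.
\begin{enumerate}
\item $\Theta(\varphi)=+\infty$ if and only if $\sum_n e^{a_n(\varphi)}=\infty$.
\item $\varphi$ has more than one equilibrium state if and only if
\[
\Theta(\varphi)=0\quad\text{and}\quad\sum_n n\,e^{a_n(\varphi)}<\infty .
\]
\end{enumerate}
\end{theorem}

The range of $\gamma$ is optimal, even if the series is replaced by any other condition on the germ.

\begin{theorem}\label{t:nonlocal}
There are $\varphi_1,\varphi_2\in\HH^{\gamma_*}$ that coincide near the origin and satisfy $\Theta(\varphi_1)=\Theta(\varphi_2)=0$, such that $\varphi_1$ has a unique equilibrium state and $\varphi_2$ has two ergodic ones.
\end{theorem}

Proposition \ref{p:renewal} gives a necessary and sufficient condition for all H\"older exponents. By Theorem \ref{t:nonlocal}, it has to involve the potential away from the origin.

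For smooth $\varphi$ the two series can be evaluated. Let $p_m$ be the homogeneous Taylor polynomial of degree $m$ at the origin, in the eigencoordinates of the automorphism. For a quadrant $q$ and an integer $1\le m<\kappa$, put
\[
I^q_m=\int_{q}p_m(\cos\vartheta,\sin\vartheta)\,|\sin2\vartheta|^{\alpha-1-\alpha m/\kappa}\,d\vartheta .
\]
Set $\varrho_q=+\infty$ if the first non-zero number among $I^q_1,I^q_2,\dots$ is negative, and $\varrho_q=-\infty$ if it is positive. If there is no such number, set
\[
\varrho_q=-\frac{p_\kappa(e_q)+p_\kappa(e_q')}{2\alpha\ell}.
\]
Here $e_q,e_q'$ are the unit vectors bounding $q$, $\ell>0$ is the constant in the normal form \eqref{e:normal}, and $p_\kappa=0$ when $\kappa$ is not an integer. Let $\varrho(\varphi)=\min_q\varrho_q$.

\begin{theorem}\label{t:smooth}
Let $\varphi$ be $C^\infty$. Then $\Theta(\varphi)<\infty$ if and only if $\varrho(\varphi)>1$. Moreover, $\varphi$ has more than one equilibrium state if and only if $\Theta(\varphi)=0$ and $\varrho(\varphi)>2$.
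\end{theorem}

For example, when $\alpha=1/2$, uniqueness fails exactly when $\Theta(\varphi)=0$, $d\varphi(0)=0$ and $\Delta\varphi(0)<-4\ell$.

Our last result describes where uniqueness fails in $\HH^\gamma$. Let $\BB$ be the boundary in $\HH^\gamma$ of the set $\{\varphi:P(\varphi)=\varphi(0)\}$.

\begin{theorem}\label{t:diagram}
Let $0<\gamma\le\min\{\kappa,1\}$.
\begin{enumerate}
\item $\BB$ is a Lipschitz graph over a closed hyperplane, and every potential outside $\BB$ has a unique equilibrium state.
\item A relatively open and dense subset $\BB^\circ\subset\BB$ is a real-analytic hypersurface. The whole of $\BB$ is not a real-analytic set.
\item If $\gamma<\kappa$, every potential in $\BB^\circ$ has two ergodic equilibrium states. If $\gamma=\kappa$, uniqueness and non-uniqueness each occur on a non-empty open subset of $\BB^\circ$.
\end{enumerate}
\end{theorem}

The closest earlier work concerns Manneville--Pomeau interval maps. There, criteria by renewal series go back to Hofbauer \cite{Hof77} and Sarig \cite{Sar01}. Uniqueness above a threshold H\"older exponent is proved in \cite{LR14,Klo20}, and phase transitions are studied in \cite{CIR25,CM26}. Coronel and Rivera-Letelier \cite{CR25} proved the interval version of Theorem \ref{t:diagram}(1), and we use the same convexity idea. They also showed that their phase boundary is not real-analytic below the threshold exponent, and asked whether it is real-analytic at the threshold. Theorem \ref{t:diagram}(2) answers the corresponding question for the Katok map. As they point out, the usual inducing scheme has unbounded distortion for small H\"older exponents. We overcome this by inducing only at times that are far from all long visits to the origin. The choice of these times is modelled on the good orbit segments of \cite{CT16,Wan21} and on the use of Pesin blocks in \cite{Sar13}. The bound on the number of ergodic equilibrium states is what one expects from \cite{BCS22}; we include a proof but do not regard it as new.

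The paper is organized as follows. In \S2 we state the results on countable shifts that we use. In \S3 we recall the Katok map and analyze passages near the origin. In \S4 we decompose orbits into loops, and in \S5 we prove bounded distortion on loops. In \S6 we characterize the gap and non-uniqueness for all H\"older potentials. Theorems \ref{t:threshold}, \ref{t:criterion} and \ref{t:smooth} are proved in \S7, Theorem \ref{t:diagram} in \S8, and Theorem \ref{t:nonlocal} in \S9.

\section{Main technique}

The letters $C,c$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constant factors.

\subsection{Pressure}
Write $P_\mu(\varphi)=h_\mu(f)+\int\varphi\,d\mu$, so that $P(\varphi)=\sup_\mu P_\mu(\varphi)\ge\varphi(0)$. Almost every ergodic component of an equilibrium state is an equilibrium state. The origin is the only point whose full orbit stays in $U$, so $\int b\,d\mu>0$ for $\mu\ne\delta_0$. The function $\Theta$ is convex, it is non-decreasing in $\varphi-\varphi(0)$, and
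\[
\Theta(\varphi)\le M\iff P(\varphi-Mb)=\varphi(0).
\]
If $\Theta(\varphi)<0$, then $\delta_0$ is the only equilibrium state. If $\Theta(\varphi)>0$, then $\delta_0$ is not an equilibrium state.

\subsection{Countable shifts}
Consider a directed graph with finitely many vertices and countably many edges, which is strongly connected and aperiodic. Let $X$ be the space of bi-infinite paths of edges, with the shift map. Call $F\colon X\to\R$ \emph{locally H\"older} if there are $C>0$ and $\theta<1$ such that $|F(x)-F(y)|\le C\theta^N$ whenever $N\ge0$ and $x_i=y_i$ for $|i|\le N$. For an edge $w$, let $F(w)$ be the supremum of $F$ on the cylinder $[w]=\{x_0=w\}$. Let $\PP(F)$ be the supremum of $h_\nu+\int F\,d\nu$ over ergodic measures carried by finitely many edges.

By Sinai's lemma \cite[Lemma 1.6]{Bow75}, whose proof applies unchanged, $F$ differs by the coboundary of a bounded function from a locally H\"older function $F^+$ of the future coordinates. The map $F\mapsto F^+$ is linear. The shift is finitely primitive, so the following holds; see \cite[Chapter 2]{MU03} and \cite{Sar99,Sar03,BS03}.

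\begin{theorem}\label{t:shift}
Let $F$ be locally H\"older. Then $\PP(F)<\infty$ if and only if $\sum_we^{F(w)}<\infty$. In that case:
\begin{enumerate}
\item There is an ergodic invariant probability $\nu_F$, positive on all non-empty cylinders, with $\nu_F[w]\asymp e^{F(w)}$.
\item If $\nu$ is invariant and $F\in L^1(\nu)$, then $h_\nu+\int F\,d\nu\le\PP(F)$, with equality if and only if $\nu=\nu_F$.
\item $e^{\PP(F)}$ is a simple isolated eigenvalue of the transfer operator of $F^+$ on bounded H\"older functions.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:analytic}
Let $F$ be locally H\"older, and let $F_\xi$ depend linearly on $\xi$ in a Banach space. Suppose that $F_\xi$ is locally H\"older with a fixed $\theta$ and constant $C\|\xi\|$, and that $|F_\xi|\le\|\xi\|N(w)$ on $[w]$. If $\sum_we^{F(w)+\eta N(w)}<\infty$, then $\xi\mapsto\PP(F+F_\xi)$ is real-analytic on $\|\xi\|<\eta$.
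\end{lemma}

\begin{proof}
The transfer operator of $(F+F_\xi)^+$ is a sum over $w$ of operators that are entire functions of the complexified variable $\xi$. When the real and imaginary parts of $\xi$ have norm less than $\eta$, the term indexed by $w$ has norm at most $Ce^{F(w)+\eta N(w)}$. The sum is therefore holomorphic. The function $\PP(F+F_\xi)$ is convex and bounded above, hence continuous. The claim follows from Theorem \ref{t:shift}(3) and analytic perturbation of a simple isolated eigenvalue.
\end{proof}

\section{The Katok map and its properties}

\subsection{Construction}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalue $\lambda>1$, and put $L=\log\lambda$. In orthonormal eigencoordinates $s=(s_1,s_2)$ we have $A^t=e^{tLJ}$, where $J=\operatorname{diag}(1,-1)$. Let $\psi\colon[0,\infty)\to[0,1]$ be non-decreasing and smooth on $(0,\infty)$, with $\psi(u)=(u/r_0)^\alpha$ for $u\le r_0/2$ and $\psi(u)=1$ for $u\ge r_0$. Let $g_t$ be the flow of
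\[
\dot s=L\,\psi(|s|^2)\,Js .
\]
Then $g_1=A$ outside the disc $D_0=\{|s|\le\lambda\sqrt{r_0}\}$. The only requirement on $r_0$ is that $D_0$ embeds in $\T$. Define $G=g_1$ on $D_0$ and $G=A$ elsewhere.

The Katok map is $f=\phi\circ G\circ\phi^{-1}$, where the coordinate change $\phi$ restores the invariance of area. We use only two facts about $\phi$. It is a homeomorphism which is a smooth diffeomorphism away from the origin, and near the origin it is given by Katok's formula
\[
\phi(s)=\frac{\mathrm{const}}{|s|}\Big(\int_0^{|s|^2}\frac{du}{\psi(u)}\Big)^{1/2}s=c_0|s|^{-\alpha}s .
\]

\subsection{Expansivity}
We use a quadratic Lyapunov function in the sense of Lewowicz \cite{Lew80}. Let $\widehat G$ be the lift of $G$ fixing $0$, and let $Q(\xi)=\xi_1^2-\xi_2^2$.

\begin{lemma}\label{l:Q}
For all $x,y\in\R^2$ we have $Q(\widehat Gx-\widehat Gy)\ge Q(x-y)$. Given $\delta,\rho>0$, there is $c\in(0,1)$ such that
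\[
Q(\widehat Gx-\widehat Gy)\ge Q(x-y)+c|x-y|^2
\]
whenever $|x-y|\le\rho$ and $\max\{|x-y|,\dist(x,\Z^2)\}\ge\delta$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, the discs of radius $\sqrt{r_0}$ about the points $p\in A^t\Z^2$ are disjoint, because $A^{-t}$ maps them into distinct translates of $D_0$. Put $V_t(x)=p+\psi(|x-p|^2)(x-p)$ on the disc about $p$, and $V_t(x)=x$ outside the discs. Then $\widehat G$ is the time-one map of $\dot x=LJV_t(x)$. Indeed, in the moving frame $A^{-t}x$ this equation is supported in the translates of $D_0$, and on each of them it describes the flow $g_t$.

The derivative of $V_t$ on a disc is $\psi I+2\psi'\,(x-p)(x-p)^{T}$. Hence $DV_t$ is bounded and symmetric, and $DV_t\ge\Psi_tI$, where $\Psi_t(x)=\psi(\dist(x,A^t\Z^2)^2)$. For two solutions $x_t,y_t$ and $\xi_t=x_t-y_t$ we get
\[
\frac{d}{dt}Q(\xi_t)=2L\langle\xi_t,V_t(x_t)-V_t(y_t)\rangle\ge2L|\xi_t|^2\int_0^1\Psi_t(y_t+\tau\xi_t)\,d\tau .
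\]
This proves the first claim. Distances between solutions change by bounded factors during $[0,1]$, and $A^tp$ is a solution for $p\in\Z^2$. Under the stated hypothesis, the segment from $x_t$ to $y_t$ thus has bounded length and contains a point at a definite distance from $A^t\Z^2$. So the integral is bounded below.
\end{proof}

We recall why Katok's conjugacy exists for all the parameters allowed here.

\begin{proposition}[\cite{Kat79}]\label{p:conj}
There is a homeomorphism $h$ with $h\circ f=A\circ h$ and $h(0)=0$.
\end{proposition}

\begin{proof}
Since $G$ is homotopic to $A$, there is a surjective semiconjugacy from $G$ to $A$ whose lift is at bounded distance from the identity \cite{Fra70}. If the lift identifies $x$ and $y$, then $\xi_k=\widehat G^kx-\widehat G^ky$ is bounded for $k\in\Z$. The sequence $Q(\xi_k)$ is then bounded and monotone, so Lemma \ref{l:Q} forces $\xi_k\to0$ as $k\to\pm\infty$. Hence $Q(\xi_k)=0$ for all $k$, and Lemma \ref{l:Q} gives $x=y$. Thus the semiconjugacy is a homeomorphism, and we compose it with $\phi^{-1}$. The origin is the only fixed point of $A$.
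\end{proof}

\subsection{Passages near the origin}
Write $z=\phi(s)$ in polar coordinates $(R,\vartheta)$. Since $R=c_0|s|^{1-\alpha}$, near the origin $f$ is the time-one map of
\begin{equation}\label{e:normal}
\dot R=(1-\alpha)\ell R^{1+\kappa}\cos2\vartheta,\qquad\dot\vartheta=-\ell R^\kappa\sin2\vartheta,\qquad\ell=Lr_0^{-\alpha}c_0^{-\kappa}.
\end{equation}
This vector field $V$ is homogeneous of degree $1+\kappa$, so $f$ is a $C^1$ diffeomorphism. We take $U$ so small that $f^{\pm1}$ are the time $\pm1$ maps of $V$ near $\overline U$. As in the study of neutral saddles in \cite{BT20}, we use a first integral.

Regard $V$ as a field on the whole plane. By symmetry it suffices to consider the first quadrant. Along each trajectory there,
\begin{equation}\label{e:integral}
R^{-\kappa}=E(\sin2\vartheta)^\alpha,\qquad dt=-\ell^{-1}E(\sin2\vartheta)^{\alpha-1}d\vartheta,
\end{equation}
with $E$ constant. Thus a point came from infinity a finite time $t^-$ ago, and will escape after a finite time $t^+$. Explicitly, $t^+=R^{-\kappa}\Upsilon(\vartheta)$ and $t^-=R^{-\kappa}\Upsilon(\pi/2-\vartheta)$, where
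\[
\Upsilon(\vartheta)=\ell^{-1}(\sin2\vartheta)^{-\alpha}\int_0^\vartheta(\sin2\xi)^{\alpha-1}d\xi .
\]
The substitution $\xi=\vartheta y$ shows that $\Upsilon$ extends to a smooth, positive, even function on $(-\pi/2,\pi/2)$. So $t^+$ extends smoothly across the unstable axis, and $t^-$ across the stable axis. The total time $t^-+t^+$ is a constant multiple of $E$, and
\begin{equation}\label{e:angle}
\frac{t^+}{t^-+t^+}=\mathrm{const}\int_0^\vartheta(\sin2\xi)^{\alpha-1}d\xi\asymp\vartheta^\alpha .
\end{equation}
Hence $(t^-,t^+)\in(0,\infty)^2$ are coordinates on each open quadrant $q$. Let $Z=Z_q(t^-,t^+)$ be the point with these coordinates. In $U$, the map $f$ acts by $(t^-,t^+)\mapsto(t^-+1,t^+-1)$. With $m=\min\{t^-,t^+\}$ we have
\begin{equation}\label{e:Z}
|Z|\asymp m^{-1/\kappa},\qquad|\partial_\pm Z|\le Cm^{-1-1/\kappa}.
\end{equation}
The first estimate follows from the formulas for $t^\pm$. For the second, solve the equations $\partial_-Z-\partial_+Z=V(Z)$ and $t^-\partial_-Z+t^+\partial_+Z=-Z/\kappa$, the latter being Euler's identity. This gives $|\partial_\pm Z|\le|V(Z)|+|Z|/(\kappa m)$.

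A \emph{$\delta$-passage of length $n$} is a segment $x,\dots,f^nx$ in $U$ with $|x|,|f^nx|\ge\delta$. We write $\bar k=1+\min\{k,n-k\}$.

\begin{lemma}\label{l:passage}
Fix $\delta>0$, and let $n$ be large.
\begin{enumerate}
\item An orbit segment in $U$ has at most $C$ points with $|z|\ge\delta$.
\item A $\delta$-passage of length $n$ lies in an open quadrant, and $t^-(x),t^+(f^nx)\in[C^{-1},C]$. Hence $|f^kx|\asymp\bar k^{-1/\kappa}$.
\item Two $\delta$-passages of length $n$ in the same quadrant satisfy
\[
|f^kx-f^ky|\le C\,\bar k^{-1-1/\kappa}\big(|x-y|+|f^nx-f^ny|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On an axis, $R^{-\kappa}$ is an affine function of time with non-zero slope. This gives (1) on the axes and excludes long passages there. In a quadrant, $|z|\ge\delta$ forces $\min\{t^-,t^+\}\le C$, while $z\in U$ forces $\min\{t^-,t^+\}\ge c$. This gives (1), and also (2), because $t^+(x)\ge n$ and $t^-(f^nx)\ge n$. For (3), write
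\[
f^kx=Z\big(t^-(x)+k,\ t^+(f^nx)+n-k\big).
\]
The points $x,y$ lie in a compact set near the stable axis on which $t^-$ is Lipschitz. The same holds for $f^nx,f^ny$ and $t^+$. Now apply \eqref{e:Z}.
\end{proof}

Fix an integer $t_0$ such that $Z_q(t^-,t^+)\in U$ whenever $t^\pm\ge t_0$, and put
\[
\sigma_q(n)=\sigma_q(n,\varphi)=\int_{t_0}^{n-t_0}\big(\varphi(Z_q(t,n-t))-\varphi(0)\big)\,dt .
\]

\begin{lemma}\label{l:sigma}
Let $\varphi\in\HH^\gamma$ with $\gamma>\gamma_*$, and let $n$ be large. Every $\delta$-passage of length $n$ in $q$ satisfies $S_n\varphi(x)-n\varphi(0)=\sigma_q(n)+O(1)$. Moreover, $\sigma_q(n+1)=\sigma_q(n)+O(1)$ and $a_n(\varphi)=\max_q\sigma_q(n)+O(1)$.
\end{lemma}

\begin{proof}
We may assume $\gamma\le1$. By \eqref{e:Z} and Lemma \ref{l:passage}(2), for $t\in[k,k+1]\subset[t_0,n-t_0]$ the points $f^kx$, $Z_q(t,n-t)$ and $Z_q(t,n+1-t)$ are within $C\bar k^{-1-1/\kappa}$ of each other. The first two claims follow because $\gamma(1+1/\kappa)>1$.

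The segments defining $a_n$ are $\delta$-passages for a fixed $\delta$, so it remains to find one in each quadrant. The trajectory $t\mapsto Z_q(t,T-t)$ stays in $U$ during a time interval whose length is continuous in $T$ and tends to infinity. Choose $T$ so that this length is $n+1$, and start half a unit of time after the entry.
\end{proof}

We record one computation. Suppose that $\varphi=R^\kappa\Phi(\vartheta)$ near $0$, with $\Phi$ smooth. We have $R^\kappa dt=-d\vartheta/(\ell\sin2\vartheta)$. By \eqref{e:angle}, the arc defining $\sigma_q(n)$ starts and ends at angles $\asymp n^{-1/\alpha}$ from the axes. Therefore
\begin{equation}\label{e:log}
\sigma_q(n,\varphi)=\frac{\Phi(e_q)+\Phi(e_q')}{2\alpha\ell}\log n+O(1).
\end{equation}

Finally, we fix a periodic orbit $O'\ne\{0\}$ and two functions $u_1,u_2\ge0$ that are smooth away from the origin and vanish on $O'$. Near the origin we require $u_1=\alpha\ell|z|^\kappa$ and $u_2=\mathrm{const}\,|z|^\kappa/\log(1/|z|)$. Both lie in $\HH^{\min\{\kappa,1\}}$, and $\min\{\kappa,1\}>\gamma_*$. By \eqref{e:log} and \eqref{e:Z}, with a large enough constant in $u_2$, we have for large $n$
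\begin{equation}\label{e:u}
\sigma_q(n,u_1)=\log n+O(1),\qquad\log\log n\le\sigma_q(n,u_2)\le C\log\log n .
\end{equation}

\section{Construction of the decomposition}

\subsection{Coding}
The automorphism $A$ has Markov partitions $\mathcal R$ into arbitrarily small parallelograms with sides along the eigendirections \cite{AW70}. We can arrange that the origin is an interior point of one of them. To do so, take a point $p$ of some period $N$ in the interior of a parallelogram. The translate $\mathcal R-p$ is Markov for $A^N$, so $\bigvee_{j<N}A^{-j}(\mathcal R-p)$ is Markov for $A$ and has the required property.

Pull this partition back by $h$. We obtain a mixing subshift of finite type $\Sigma$ and a finite-to-one factor map $\pi\colon\Sigma\to\T$ onto $f$ \cite{Bow70,Bow75}. Cylinders have connected images. Every ergodic measure of $f$ has an ergodic lift, and $\pi$ preserves entropy. Let $*$ be the symbol of the rectangle $R_*$ containing the origin, and call the other symbols \emph{ordinary}. The only code of the origin is $*^\infty$, and the ordinary rectangles are at distance at least some $\delta>0$ from the origin.

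After passing to a higher block presentation, we may assume the following.
\begin{itemize}
\item The set $f^{-1}R_*\cup R_*\cup fR_*$ lies in $U$, and $R_*$ contains no point with $\min\{t^-,t^+\}=t_0$.
\item The preimages of the rectangles under $\phi$ have diameter at most $\epsilon_0$, where $\epsilon_0\operatorname{Lip}(\widehat G)<1/2$.
\item Two periodic sequences with coprime periods avoid the symbol $*$.
\end{itemize}

\subsection{Letters}
A \emph{letter} is an admissible word $e=a\,*^{r-1}a'$ with $a,a'$ ordinary and $r\ge1$. Its \emph{length} is $r(e)=r$. We view $e$ as an edge from $a$ to $a'$. A sequence with infinitely many ordinary symbols in both directions is thus a bi-infinite path of letters. For a finite path $w$ of letters, let $|w|$ be the sum of their lengths. If $\omega\in\Sigma$ begins with $w$, we write
\[
\bar\varphi=S_{|w|}\varphi(\pi\omega)-|w|\varphi(0)
\]
for the sum of $\varphi-\varphi(0)$ over $w$.

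\begin{lemma}\label{l:letters}
\begin{enumerate}
\item There are at most $C$ letters of each length. The orbit segments coded by a long letter $e$ are $\delta$-passages of length $r(e)$, all in the same quadrant.
\item For each quadrant $q$ and each large $n$, some letter in $q$ has length $n+O(1)$.
\item We have $0\le\bar b\le C_b$ on every letter, and $\bar b\ge cN-C$ on every path of $N$ letters.
\item If $g$ is continuous, $g(0)=0$, and $\bar g$ is uniformly bounded on letters, then $|\int g\,d\mu|\le C\int b\,d\mu$ for all invariant $\mu$. This applies to every continuous $g$ that vanishes near the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the starting points of the segments form a connected set, which misses the axes by Lemma \ref{l:passage}(2). For (2), code the orbit segment $Z_q(k,n-k)$, $t_0\le k\le n-t_0$. It starts and ends outside $R_*$, and lies in the interior of $R_*$ for $C\le k\le n-C$.

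By Lemma \ref{l:passage}(1), a letter spends a bounded time outside any fixed neighborhood of the origin. The same lemma shows that any sufficiently large fixed number of consecutive letters contains a point outside $U$. This gives (3) and the last sentence of (4). For an ergodic $\mu\ne\delta_0$, a typical orbit is a path of letters, so (4) follows from (3) and Birkhoff's theorem.
\end{proof}

\subsection{Loops}
Fix $\gamma\in(0,1]$ and a number $\Lambda>1$, to be specified in \S5. Put
\[
D(r)=\sum_{k=1}^rk^{-\gamma/\gamma_*}.
\]
Then $1\le D(r)\le r$, and $D$ is bounded exactly when $\gamma>\gamma_*$. Let $K\ge K_0:=\max\{\Lambda,2\}$. A path $w=e_0\cdots e_{k-1}$ is \emph{$K$-good} if
\[
D(r(e_i))\le K\Lambda^{\min\{i,\,k-1-i\}}\qquad(0\le i<k).
\]
A \emph{$K$-loop} is a $K$-good path that is not a concatenation of two $K$-good paths. Every good path is a concatenation of loops. We view loops as edges between ordinary symbols (their endpoints need not agree), and let $X_K$ be the corresponding shift.

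Suppose $\omega\in\Sigma$ is a bi-infinite path of letters $(e_i)$, with $e_0$ starting at time $0$. Call $\omega$ \emph{$K$-regular} if $D(r(e_i))$ and $D(r(e_{-1-i}))$ are at most $K\Lambda^i$ for all $i\ge0$. Let $Y_K$ be the set of $K$-regular sequences that are $K$-regular again at infinitely many positive and negative times.

\begin{proposition}\label{p:loops}
\begin{enumerate}
\item The graph of $K$-loops is strongly connected and aperiodic. The first return map to $Y_K$ is isomorphic to the shift on $X_K$, with return time $|w|$.
\item Every ergodic measure on $\Sigma$ other than $\delta_{*^\infty}$ gives positive mass to $Y_K$ for all large $K$.
\item If $e_0\cdots e_{k-1}$ is a $K$-loop, then
\[
k\le1+\frac{2}{\log\Lambda}\sum_{i:\,D(r(e_i))>K}\log D(r(e_i)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Letters of length at most $2$ are loops. They connect any two ordinary symbols, since a run of $*$ can be shortened to a single $*$. The two periodic sequences avoiding $*$ give aperiodicity.

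The path between two regular times is good. A junction of letters inside this path is regular if and only if it splits the path into two good paths, because each letter outside is closer to one of the two regular endpoints than to the junction. So the paths between consecutive regular times are loops. Conversely, in a bi-infinite concatenation of loops the endpoints of the loops are regular, and by the same observation no other time is.

(2) Such a measure charges the ordinary symbols. By Kac's lemma, $r(e_0)$ is integrable for the induced measure, so $r(e_i)=o(|i|)$ almost surely. Thus almost every point of this set is $K$-regular for some $K$. Now apply Poincar\'e recurrence.

(3) For each of the $k-1$ inner junctions, there is a letter $e_i$ with $D(r(e_i))>K\Lambda^j$, where $j\ge0$ letters lie between $e_i$ and the junction. A letter accounts for at most $2(1+\log_\Lambda(D/K))\le2\log_\Lambda D$ junctions, and for none unless $D>K$.
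\end{proof}

\section{Regularity of potential functions}

\begin{lemma}\label{l:letterdist}
There is $\theta\in(0,1)$ with the following property. Let $N\ge0$, and let $\omega,\omega'\in\Sigma$ contain the same path of letters $e_{-N}\cdots e_N$, with $e_0$ starting at time $0$. Put $r=r(e_0)$. Then for $\varphi\in\HH^\gamma$,
\[
|S_r\varphi(\pi\omega)-S_r\varphi(\pi\omega')|\le C|\varphi|_\gamma D(r)\,\theta^{\gamma N}.
\]
\end{lemma}

\begin{proof}
Let $x=\pi\omega$ and $y=\pi\omega'$. We first show that
\begin{equation}\label{e:ends}
d(x,y)+d(f^rx,f^ry)\le C\theta^N .
\end{equation}
We may assume $N\ge1$. Let $k_{-N}<\dots<k_{N+1}$ be the times of the ordinary symbols in the common word, so that $k_0=0$ and $k_1=r$. By the choice of $\epsilon_0$, the $G$-orbits of $\phi^{-1}x$ and $\phi^{-1}y$ have lifts that stay $\epsilon_0$-close on this time interval. Let $\xi_i$ be their difference at time $k_i$, and put $Q_i=Q(\xi_i)$. Then $|Q_i|\le\epsilon_0^2$, and Lemma \ref{l:Q} gives
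\[
Q_{i+1}-Q_i\ge c|\xi_i|^2\ge c|Q_i|\qquad(|i|\le N).
\]
Iterating forward from $i=2$ gives $Q_2\le(1+c)^{1-N}\epsilon_0^2$. Iterating backward from $i=0$ gives $Q_0\ge-(1-c)^N\epsilon_0^2$. Hence
\[
c(|\xi_0|^2+|\xi_1|^2)\le Q_2-Q_0\le C\theta^{2N}
\]
with $\theta=(1+c)^{-1/2}$. Since $\phi$ is Lipschitz away from the origin, \eqref{e:ends} follows.

If $r$ is large, Lemmas \ref{l:letters}(1) and \ref{l:passage}(3) give $d(f^kx,f^ky)\le C\bar k^{-1/\gamma_*}\theta^N$ for $0\le k\le r$. If $r$ is bounded, the same holds because $f$ is Lipschitz. Raise this to the power $\gamma$ and sum over $k$.
\end{proof}

From now on we take $\Lambda=\theta^{-\gamma/2}$.

\begin{proposition}\label{p:loopdist}
Let $N\ge0$, and let $\omega,\omega'\in\Sigma$ contain the same path of $K$-loops $w_{-N}\cdots w_N$, with $w_0$ starting at time $0$. Then the sums of $\varphi\in\HH^\gamma$ over $w_0$ along $\omega$ and $\omega'$ differ by at most $CK|\varphi|_\gamma\theta^{\gamma N}$. In particular, $\bar\varphi$ is locally H\"older on $X_K$.
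\end{proposition}

\begin{proof}
Let $w_0=e_0\cdots e_{k-1}$ and $j=\min\{i,k-1-i\}$. The two sequences share at least $N+j$ letters on each side of $e_i$. By Lemma \ref{l:letterdist}, this letter contributes at most $C|\varphi|_\gamma K\Lambda^j\theta^{\gamma(N+j)}$. Since $\Lambda\theta^\gamma<1$, we can sum over $i$.
\end{proof}

Thus, up to a bounded error, $\bar\varphi(w)$ may be computed along any orbit whose code contains the loop $w$.

\section{Pressure gap and recurrence}

Write $\PP_K(\varphi)$ for $\PP(\bar\varphi)$ on $X_K$.

\begin{proposition}\label{p:renewal}
Let $\varphi\in\HH^\gamma$, where $0<\gamma\le1$, and let $K\ge K_0$.
\begin{enumerate}
\item $\varphi$ has at most one ergodic equilibrium state other than $\delta_0$. It is fully supported when it exists.
\item $P(\varphi)>\varphi(0)$ if and only if $\PP_K(\varphi)>0$.
\item $\varphi$ has more than one equilibrium state if and only if $\PP_K(\varphi)=0$ and $\sum_w|w|e^{\bar\varphi(w)}<\infty$, where $w$ runs over the $K$-loops.
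\end{enumerate}
\end{proposition}

\begin{proof}
Normalize $\varphi(0)=0$ and work on $\Sigma$. Inducing is a bijection between ergodic measures $\mu$ with $\mu(Y_K)>0$ and ergodic measures $\nu$ on $X_K$ with $\int|w|\,d\nu<\infty$. For these $\bar\varphi\in L^1(\nu)$, and the formulas of Kac and Abramov give
\begin{equation}\label{e:abramov}
h_\nu+\int(\bar\varphi-s|w|)\,d\nu=(P_\mu(\varphi)-s)\int|w|\,d\nu\qquad(s\in\R).
\end{equation}
Put $F=\bar\varphi-P(\varphi)|w|$. Applying \eqref{e:abramov} to measures carried by finitely many loops, we get $\PP(F)\le0$ for every $K$.

Let $\mu\ne\delta_{*^\infty}$ be an ergodic equilibrium state. Whenever $\mu(Y_K)>0$, \eqref{e:abramov} and Theorem \ref{t:shift} show that $\PP(F)=0$ and that $\mu$ induces $\nu_F$. We claim that $\mu(Y_K)>0$ for every $K\ge K_0$. By Proposition \ref{p:loops}(2), $\mu(Y_{K'})>0$ for some $K'\ge K$. Take a cylinder in $X_{K'}$ that prescribes $m$ letters of length one on each side of time $0$, where $K\Lambda^m\ge K'$. Its points are $K'$-regular at times $\pm m$, hence $K$-regular at time $0$. The cylinder has positive $\nu_F$-measure, which proves the claim.

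So $\mu$ is determined by $\nu_F$, and is unique. Every admissible word extends to a path that is $K$-good for large $K$, so $\mu$ is fully supported. This proves (1).

If $\PP_K(\varphi)>0$, then \eqref{e:abramov} with $s=0$ gives $P(\varphi)>0$. Conversely, if $P(\varphi)>0$, an ergodic equilibrium state $\mu$ exists and differs from $\delta_{*^\infty}$. It charges $Y_K$, so \eqref{e:abramov} and Theorem \ref{t:shift}(2) give $\PP_K(\varphi)>0$. This proves (2).

If there are two equilibrium states, then $\delta_0$ is one of them by (1), so $P(\varphi)=0$ and $F=\bar\varphi$. We have seen that $\PP(F)=0$ and $\int|w|\,d\nu_F<\infty$. By Theorem \ref{t:shift}(1), the series converges. Conversely, assume the two conditions in (3). Then $P(\varphi)=0$ by (2), and $\int|w|\,d\nu_F<\infty$. By Theorem \ref{t:shift}(2) and \eqref{e:abramov}, $\nu_F$ is induced by an equilibrium state other than $\delta_{*^\infty}$.
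\end{proof}

The next lemma verifies these conditions without any knowledge of the individual loops. Put $C_*=2(1+C_b)/\log\Lambda$.

\begin{lemma}\label{l:margin}
Let $\varphi,g\in\HH^\gamma$, with $g\ge0=g(0)$ and $\Theta(\varphi+g)\le M$, where $M\ge0$. Suppose that on all letters of sufficiently large length $r$,
\[
\bar g\ge\log r+C_*(M+1)\log D(r).
\]
Then $\sum_w|w|e^{\bar\varphi(w)+\bar b(w)}<\infty$ for all large $K$. If also $\Theta(\varphi)=0$, then $\varphi$ has two ergodic equilibrium states.
\end{lemma}

\begin{proof}
Suppose that the hypothesis holds for $r>r_1$, and take $K\ge\max\{K_0,D(r_1)\}$. Let $w$ be a loop with $k$ letters, of lengths $n_0,\dots,n_{k-1}$. Since $|w|\le k\max_in_i$, Lemma \ref{l:letters}(3) and Proposition \ref{p:loops}(3) give
\begin{align*}
\log|w|+(M+1)\bar b&\le C+\sum_{n_i>r_1}\log n_i+(M+1)(1+C_b)k\\
&\le C+\sum_{n_i>r_1}\big(\log n_i+C_*(M+1)\log D(n_i)\big)\le C+\bar g .
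\end{align*}
By Proposition \ref{p:renewal}(2), $\PP_K(\varphi+g-Mb)\le0$. Hence $\sum_we^{\bar\varphi(w)+\bar g(w)-M\bar b(w)}<\infty$, and the first claim follows.

The function $\tau\mapsto\PP_K(\varphi+\tau b)$ is now finite and convex on $(-\infty,1)$, so it is continuous. If $\Theta(\varphi)=0$, it is positive exactly for $\tau>0$. Therefore $\PP_K(\varphi)=0$, and Proposition \ref{p:renewal}(3) applies.
\end{proof}

\section{Main theorems}

\subsection{Verification of Theorem \ref{t:criterion}}
We may assume $\gamma_*<\gamma\le1$. Take $K\ge\max\{K_0,\sup D\}$, so that the loops are exactly the letters. By Lemmas \ref{l:sigma} and \ref{l:letters}(1)--(2), for $j=0,1$,
\begin{equation}\label{e:series}
\sum_er(e)^je^{\bar\varphi(e)}<\infty\iff\sum_nn^je^{a_n(\varphi)}<\infty .
\end{equation}
If $\sum e^{a_n}=\infty$, then $\PP_K(\varphi-Mb)=\infty$ for every $M$, because $\bar b$ is bounded. By Proposition \ref{p:renewal}(2), $\Theta(\varphi)=\infty$. If $\sum e^{a_n}<\infty$, then $\PP_K(\varphi)<\infty$, and Lemma \ref{l:letters}(3) gives $\PP_K(\varphi-Mb)\le\PP_K(\varphi)-cM$ for $M\ge0$. So $\Theta(\varphi)\le M$ for large $M$. This proves (1).

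If $\varphi$ has more than one equilibrium state, then $\Theta(\varphi)=0$ by \S2.1 and Proposition \ref{p:renewal}(1). Also $\sum ne^{a_n}<\infty$, by Proposition \ref{p:renewal}(3) and \eqref{e:series}. Conversely, assume these two conditions. The function $\tau\mapsto\PP_K(\varphi+\tau b)$ is finite and Lipschitz, and it is positive exactly for $\tau>0$. So $\PP_K(\varphi)=0$, and Proposition \ref{p:renewal}(3) completes the proof. \qed

\subsection{Verification of Theorem \ref{t:threshold}}
Let $\gamma>\kappa$ and $\varphi\in\HH^\gamma$. There is a quadrant $q$ in which $\varphi(z)-\varphi(0)\ge-C|z|^\gamma$. If $\gamma\le1$, any quadrant will do. If $\gamma>1$, take one on which the linear form $d\varphi(0)$ is non-negative. By \eqref{e:Z},
\[
\sigma_q(n)\ge-C\int_{t_0}^\infty t^{-\gamma/\kappa}\,dt>-\infty .
\]
So $a_n(\varphi)$ is bounded below, and $\Theta(\varphi)=\infty$ by Theorem \ref{t:criterion}(1). Thus (1) implies (2). By Proposition \ref{p:renewal}(1), (2) implies (3).

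Put $\beta=\min\{\kappa,2\}$. It remains to find a potential in $\HH^\beta$ with two ergodic equilibrium states, which is a trigonometric polynomial when $\kappa\ge2$. In the standard coordinates of $\T$, let $u=\sin^2\pi x_1+\sin^2\pi x_2$, so that $u\asymp d(\cdot,0)^2$. Consider
\[
\varphi_\tau=-Mu^{\beta/2}+\tau u^N\in\HH^\beta,
\]
where $N>\kappa/2$ is an integer. For large $M$ we have $Mu^{\beta/2}\ge3u_1$. The sums of $u^N$ over passages are bounded. Hence $a_n(\varphi_\tau)\le-3\log n+O(1)$ for each $\tau$, and $\Theta(\varphi_\tau)$ is finite.

By Lemma \ref{l:letters}(4), $\Theta(\varphi_\tau)$ is Lipschitz in $\tau$. Since $u^N\ge cb$, it tends to $\pm\infty$ as $\tau\to\pm\infty$. It therefore vanishes at some $\tau$, and Theorem \ref{t:criterion}(2) applies. \qed

\subsection{Verification of Theorem \ref{t:smooth}}
We have
\[
\varphi-\varphi(0)=\sum_{1\le m\le\kappa}p_m+O(|z|^{\lfloor\kappa\rfloor+1}).
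\]
By \eqref{e:Z}, the remainder contributes $O(1)$ to $\sigma_q(n)$. For $m<\kappa$, extending the integral of $p_m$ from $[t_0,n-t_0]$ to $(0,n)$ changes it by $O(1)$, because $t^{-m/\kappa}$ is integrable at $0$. By \eqref{e:integral}, the extended integral is $\ell^{-1}E^{1-m/\kappa}I^q_m$, and $E$ is a constant multiple of $n$. Together with \eqref{e:log}, this gives constants $c_m>0$ such that
\[
\sigma_q(n)=\sum_{1\le m<\kappa}c_mI^q_m\,n^{1-m/\kappa}+\frac{p_\kappa(e_q)+p_\kappa(e_q')}{2\alpha\ell}\log n+O(1).
\]
Hence $\sum_nn^je^{\sigma_q(n)}<\infty$ if and only if $\varrho_q>j+1$. Now apply Lemma \ref{l:sigma} and Theorem \ref{t:criterion}. \qed

When $\alpha=1/2$ we have $\kappa=2$. If $p_1\ne0$, then $I^q_1>0$ on a quadrant where $p_1\ge0$, so $\varrho=-\infty$. If $p_1=0$, then $\varrho=-\Delta\varphi(0)/(2\ell)$. This is the example in the introduction.

\section{The phase diagram}

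We prove Theorem \ref{t:diagram}. Let $\gamma\le\min\{\kappa,1\}$ and $\mathcal S=\{\varphi\in\HH^\gamma:\Theta(\varphi)\le0\}$. This set is closed and convex, and $\BB=\partial\mathcal S$. Put $v=d(\cdot,0)^\gamma$. Every $\xi\in\HH^\gamma$ satisfies
\begin{equation}\label{e:v}
|\xi-\xi(0)|\le|\xi|_\gamma\,v .
\end{equation}

\subsection{The Lipschitz graph}
Since $\gamma\le\kappa$, we have $v\ge c(u_1+b)$. Also $\Theta(-3u_1)<\infty$ by Theorem \ref{t:criterion}. So $-tv\in\mathcal S$ for large $t$. By \eqref{e:v}, the function
\[
T(\varphi)=\min\{t\in\R:\varphi-tv\in\mathcal S\}
\]
is well defined and Lipschitz. It satisfies $T(\varphi+tv)=T(\varphi)+t$ and $\mathcal S=\{T\le0\}$. Thus $\BB=\{T=0\}$ is a Lipschitz graph over any closed hyperplane complementary to $v$.

If $T(\varphi)>0$, the gap holds and uniqueness follows from Proposition \ref{p:renewal}(1). If $T(\varphi)<0$, then $P_\mu(\varphi)\le\varphi(0)+T(\varphi)\int v\,d\mu$ for all $\mu$, so $\delta_0$ is the only equilibrium state. This proves (1).

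\subsection{The analytic part}
Let $\BB^\circ$ be the set of $\varphi\in\BB$ such that $\Theta(\varphi+2\eta v)<\infty$ for some $\eta>0$. It is open in $\BB$ by \eqref{e:v}.

To see that it is dense, take $\varphi\in\BB$ and $\epsilon>0$. For $s>0$ put $v_s=\max\{v-s,0\}$ and $\varphi_\tau=\varphi-\epsilon v+\tau v_s$. Then $\varphi_0\in\mathcal S$. We have $\varphi+\epsilon v\notin\mathcal S$, and pressure is continuous in the uniform norm, so $\varphi_{2\epsilon}\notin\mathcal S$ for small $s$. Hence $\varphi_\tau\in\BB$ for some $\tau\in[0,2\epsilon]$. This potential is $O(\epsilon)$-close to $\varphi$, because $|v_s|_\gamma\le1$. As $v_s$ vanishes near the origin, Lemma \ref{l:letters}(4) gives
\[
\Theta(\varphi_\tau+\epsilon v)=\Theta(\varphi+\tau v_s)<\infty .
\]
So $\varphi_\tau\in\BB^\circ$.

Now let $\varphi\in\BB^\circ$, with $\eta$ as above. If $\gamma<\kappa$, then Lemma \ref{l:passage}(2) gives $\bar v\ge cr^{1-\gamma/\kappa}$ on long letters. Lemma \ref{l:margin}, applied to $\varphi+\eta v$ and $g=\eta v$, yields for large $K$
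\begin{equation}\label{e:sum}
\sum_w|w|\,e^{\bar\varphi(w)+\eta\bar v(w)}<\infty .
\end{equation}
If $\gamma=\kappa$, the same sum without the factor $|w|$ converges, by Theorem \ref{t:criterion}(1) and \eqref{e:series}. In both cases Lemma \ref{l:analytic}, with $N(w)=\bar v(w)$, shows that $\PP_K$ is real-analytic near $\varphi$.

Since $\bar v\ge c$ on every loop, the derivative of $\PP_K$ in the direction $v$ is at least $c$. By Proposition \ref{p:renewal}(2), $\mathcal S=\{\PP_K\le0\}$. So near $\varphi$ the set $\BB=\{\PP_K=0\}$ is a real-analytic hypersurface. If $\gamma<\kappa$, then \eqref{e:sum} and Proposition \ref{p:renewal}(3) show that $\varphi$ has two ergodic equilibrium states.

\subsection{The singular part}
Put
\begin{equation}\label{e:star}
\varphi_*=-u_1-2u_2,\qquad M_*=\Theta(\varphi_*).
\end{equation}
By \eqref{e:u} and Theorem \ref{t:criterion}(1), $M_*<\infty$, while $\Theta(\varphi_*+\epsilon u_1)=\infty$ for all $\epsilon>0$. Hence $\varphi_*+\tau b\in\BB$ exactly when $\tau\le-M_*$. By the identity theorem on this line, $\BB$ is not the zero set of a real-analytic function near $\varphi_*-M_*b$. This completes (2).

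\subsection{The threshold exponent}
Let $\gamma=\kappa$. For $s\in\{3/2,3\}$ put $\varphi^s=-su_1-\Theta(-su_1)b$. Then $\Theta(\varphi^s)=0$, so $\varphi^s\in\BB$. By \eqref{e:v} and \eqref{e:u}, every $\varphi$ close to $\varphi^s$ satisfies
\[
|a_n(\varphi)+s\log n|\le\tfrac14\log n+O(1).
\]
Hence $\varphi^s\in\BB^\circ$. Near $\varphi^s$, the convex function $\Theta$ is bounded above by $\Theta(\varphi^s+\eta v)<\infty$ for some small $\eta$. It is therefore continuous there, and vanishes on $\BB$. By Theorem \ref{t:criterion}(2), the potentials of $\BB$ near $\varphi^{3/2}$ have a unique equilibrium state, and those near $\varphi^3$ have two ergodic ones. This completes (3). \qed

\section{Optimality of the local criterion}

We prove Theorem \ref{t:nonlocal}. Let $\gamma=\gamma_*$, so that $D(r)\le1+\log r$. We place small bumps along the unstable axis. An orbit can collect many of them only if it then follows a fixed periodic orbit for a long time. Their effect therefore depends on the potential near that periodic orbit.

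\subsection{The bumps}
Fix a periodic orbit $O$ different from $O'$ and from $\{0\}$. By Proposition \ref{p:conj}, there is a point $y\in U$ on the unstable axis whose forward orbit converges to $O$. Likewise, there is a point $y^-\in U$ on the stable axis whose backward orbit converges to $O$. Let $q$ be the quadrant between their half-axes, and put $y_k=f^{-k}y$.

Let $C_0$ be a constant to be chosen at the end, and let $k_0$ be large depending on $C_0$. For $k\ge k_0$ put
\[
\epsilon_k=(C_0/\log k)^{1/\gamma},\qquad\rho_k=\epsilon_kk^{-1-1/\kappa},\qquad\text{so that}\quad\rho_k^\gamma=\frac{C_0}{k\log k}.
\]
Let $B_k$ be the ball of radius $\rho_k$ about $y_k$, and define
\[
u_3(x)=\sup_{k\ge k_0}\max\{\rho_k-d(x,y_k),0\}^\gamma .
\]
Then $|u_3|_\gamma\le1$. Since $u_1\asymp1/k$ on $B_k$, we have $0\le u_3\le u_1$ when $k_0$ is large.

On $B_k$, the function $t^+$ varies by at most $C\epsilon_k$, and the angle to the unstable axis is at most $C\epsilon_k/k$. Under iteration the angle decreases, and $t^+$ drops by one at each step. As $t^+$ and the angle are smooth coordinates near $y$,
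\begin{equation}\label{e:exit}
d(f^kx,y)\le C\epsilon_k\qquad(x\in B_k).
\end{equation}

\begin{lemma}\label{l:well}
There is a smooth $\chi\ge0$, vanishing on $O'$ and near the origin, such that $\int u_3\,d\mu\le\int\chi\,d\mu$ for every invariant $\mu$.
\end{lemma}

\begin{proof}
Take a small $\delta_1<\frac12\inf_{i\ge1}d(f^iy,y)$. Choose a smooth $\chi_1\ge0$ that equals $1$ on the $\delta_1$-neighborhood of the forward orbit of $y$, and vanishes on $O'$ and near the origin. Let
\[
E_j=\{x:d(f^ix,f^iy)<\delta_1\text{ for }0\le i\le j\}.
\]
The sets $f^jE_j$ lie in $\{\chi_1=1\}$. They are disjoint: if $x\in f^jE_j\cap f^{j'}E_{j'}$ with $j<j'$, then $f^{-j}x$ is $\delta_1$-close to both $y$ and $f^{j'-j}y$. Since $f$ is Lipschitz, \eqref{e:exit} gives $f^kB_k\subset E_{j(k)}$ for $k\ge k_0$, where $j(k)=\lfloor c\log\log k\rfloor$. The sum of $\rho_k^\gamma$ over each level set of $j(k)$ is at most $CC_0$. Hence
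\[
\int u_3\,d\mu\le\sum_k\rho_k^\gamma\,\mu(E_{j(k)})\le CC_0\sum_j\mu(f^jE_j)\le CC_0\int\chi_1\,d\mu .
\]
Take $\chi=CC_0\chi_1$.
\end{proof}

\subsection{The two potentials}
Let $\varphi_*$ and $M_*$ be as in \eqref{e:star}. Since $\varphi_*$ vanishes on $O'$, we have $M_*\ge0$. Put $g=u_1+(C_*(M_*+1)+1)u_2$. By \eqref{e:u}, $g$ satisfies the inequality on letters in Lemma \ref{l:margin} with $M=M_*$. Define
\[
\varphi_0=\varphi_*-g+u_3,\qquad\tau_1=\Theta(\varphi_0),\qquad\tau_2=\Theta(\varphi_0-\chi).
\]
We have $\varphi_0\le\varphi_*$, and $\varphi_0-\chi$ vanishes on $O'$. So $0\le\tau_2\le\tau_1\le M_*$. The potentials
\[
\varphi_1=\varphi_0-\tau_1b,\qquad\varphi_2=\varphi_0-\chi-\tau_2b
\]
lie in $\HH^{\gamma_*}$, coincide near the origin, and satisfy $\Theta(\varphi_1)=\Theta(\varphi_2)=0$.

Since $\varphi_2+g=\varphi_*+(u_3-\chi)-\tau_2b$, Lemma \ref{l:well} gives $\Theta(\varphi_2+g)\le M_*$. By Lemma \ref{l:margin}, $\varphi_2$ has two ergodic equilibrium states.

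\subsection{Uniqueness for $\varphi_1$}
Let $x_n=Z_q(t^-(y^-)+n,\,t^+(y))$. The points $f^{-k}x_n$ and $y_k$ have the same value of $t^+$, and $f^{-n}x_n$ and $y^-$ have the same value of $t^-$. So \eqref{e:angle} gives
\begin{gather*}
d(x_n,y)+d(f^{-n}x_n,y^-)\le Cn^{-1/\alpha},\\
d(f^{-k}x_n,y_k)\le Ck^{-1/\kappa}(k/n)^{1/\alpha}\qquad(1\le k\le n/3).
\end{gather*}
For $k_0\le k\le n^{1/3}$, the last bound is at most $Ck^{-2-1/\kappa}\le\rho_k/2$. The sum of $u_3$ along the passage from $f^{-n}x_n$ to $x_n$ is therefore at least $\frac12C_0\log\log n-O(1)$.

By the first estimate, the orbit stays at a definite distance from the origin for $c\log n$ steps before and after this passage. Its code thus contains a letter $e$ of length $n+O(1)$, with at least $c\log n$ letters of bounded length on each side. Fix $K\ge K_0$, independent of $C_0$, so that these short letters satisfy $D\le K$. Let $N=\lceil\log_\Lambda D(r(e))\rceil=O(\log\log n)$. The path made of $e$ and the $N$ letters on each side of it is $K$-good, so it is a concatenation of loops. Let $w_n$ be the loop containing $e$.

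The loop $w_n$ has at most $2N$ short letters. Since $u_3\ge0$ and $\tau_1\le M_*$, the sum of $\varphi_1$ over each of them is bounded below independently of $C_0$. On $e$ we use \eqref{e:u} and the lower bound for $u_3$. By Proposition \ref{p:loopdist},
\[
\bar\varphi_1(w_n)\ge-2\log n+\big(\tfrac12C_0-C_1\big)\log\log n-O(1),
\]
where $C_1>0$ does not depend on $C_0$. Choose $C_0=2C_1$. Then $|w_n|e^{\bar\varphi_1(w_n)}\ge c/n$, and each loop arises from boundedly many $n$. The series in Proposition \ref{p:renewal}(3) diverges, so $\varphi_1$ has a unique equilibrium state. This proves Theorem \ref{t:nonlocal}. \qed

\end{document}
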